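\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[The Anderson--Witting model near equilibrium: a short proof]{A short proof of the stability of equilibrium for the Anderson--Witting model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hwang and Yun on global existence and exponential decay near a global relativistic Maxwellian for the Anderson--Witting model, with the macroscopic fields defined so that the conservation laws hold. The explicit formulas for these fields printed in their paper conserve mass only to first order. For those formulas we show that the decay statement fails, and we prove the corrected statement, in which the limit is a nearby Maxwellian.
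\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the initial value problem for the relaxation model of Anderson and Witting \cite{AW}:
\begin{equation}\label{AW}
\partial_tF+\hat q\cdot\nabla_xF=\frac{U_\mu q^\mu}{q^0}\big(J(F)-F\big),\qquad F(0,x,q)=F_0(x,q).
\end{equation}
Here $t\ge0$, $x\in\T^3=\R^3/\mathbb Z^3$, $q\in\R^3$, $q^0=\sqrt{1+|q|^2}$ and $\hat q=q/q^0$. Greek indices are lowered with $\eta=\mathrm{diag}(1,-1,-1,-1)$, and
\[
J(F)=\frac{n}{M(\beta)}e^{-\beta U^\mu q_\mu},\qquad M(\beta)=\int_{\R^3}e^{-\beta q^0}\,dq.
\]
We put $\widetilde e=-M'/M$. The classical Bessel identities $M=4\pi K_2/\beta$ and $K_2'=-K_1-2K_2/\beta$ (see \cite{CK}) turn this into the familiar $\widetilde e=K_1/K_2+3/\beta$, a form that we shall not need.

The density $n>0$, the inverse temperature $\beta>0$ and the future-directed unit vector $U^\mu$ are obtained from the moments
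\[
N^\mu=\int_{\R^3}q^\mu F\,\frac{dq}{q^0},\qquad T^{\mu\nu}=\int_{\R^3}q^\mu q^\nu F\,\frac{dq}{q^0}
\]
through the Landau--Lifshitz conditions \cite{AW,CK,KT}
\begin{equation}\label{LL}
N^\mu U_\mu=n,\qquad T^{\mu\nu}U_\nu=n\,\widetilde e(\beta)\,U^\mu.
\end{equation}
By Lemma \ref{moments} below, these are equivalent to the cancellation property
\begin{equation}\label{cancel}
U_\mu\int_{\R^3}\big(J(F)-F\big)q^\mu\begin{pmatrix}1\\ q^\nu\end{pmatrix}\frac{dq}{q^0}=0,
\end{equation}
which expresses the conservation of mass, momentum and energy.

Hwang and Yun \cite{HY} state \eqref{cancel} as a property of the model, and their theorem depends on it. However, they define the fields by the explicit formulas
\begin{equation}\label{explicit}
\begin{gathered}
n=(N^\mu N_\mu)^{1/2},\qquad u^\mu=\frac{N^\mu}{n},\qquad ne=T^{\mu\nu}u_\mu u_\nu,\qquad p=\frac{ne-\eta_{\mu\nu}T^{\mu\nu}}3,\\
\mathbf q^\mu=T^{\mu\nu}u_\nu-ne\,u^\mu,\qquad U^\mu=u^\mu+\frac{\mathbf q^\mu}{ne+p},\qquad \widetilde e(\beta)=e.
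\end{gathered}
\end{equation}
These solve \eqref{LL} only to first order near equilibrium, and we shall see that they violate \eqref{cancel} wherever the heat flux $\mathbf q^\mu$ is nonzero. So there are two versions of the equation, and we treat both. Except in Theorem \ref{second} and Section \ref{sec:explicit}, the fields are given by \eqref{LL}.

Fix $\beta_0>0$ and write
\[
F=J^0+f\sqrt{J^0},\qquad F_0=J^0+f_0\sqrt{J^0},\qquad J^0=\frac{e^{-\beta_0q^0}}{M(\beta_0)}.
\]
Our notation is as follows.
\begin{itemize}
\item $\|\cdot\|$ is the norm of $L^2(\T^3\times\R^3)$, and $\langle\cdot,\cdot\rangle_q$ is the inner product of $L^2(\R^3)$. We write $H^s$ for $H^s(\T^3\times\R^3)$.
\item $N\ge2$ is a fixed integer. Constants $C$ depend only on $N$ and $\beta_0$.
\item The energy functional is that of \cite{HY}, and contains all derivatives in $(t,x,q)$ up to order $N$:
\[
E(f)(t)=\sum_{i=0}^N\|\partial_t^if(t)\|^2_{H^{N-i}}.
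\]
\item For $0\le j\le N$, we say that $f\in X_j$ if $\partial_t^if$ is continuous in $t$ with values in $H^{N-i}$ for all $i\le j$, and we set
\[
[f]_j=\sum_{i=0}^j\|\partial_t^if(t)\|_{H^{N-i}}.
\]
Thus $[f]_0=\|f\|_{H^N}$, and $[f]_N^2$ is comparable to $E(f)$. For functions of $(t,x)$ alone we use the same notation with $H^{N-i}(\T^3)$.
\end{itemize}

We can now state the main theorem.
\begin{theorem}\label{main}
Let $N\ge2$. Suppose that $F_0\ge0$, that $\|f_0\|_{H^N}$ is small enough, and that
\begin{equation}\label{zero}
\int_{\T^3}\int_{\R^3}f_0\sqrt{J^0}\,(1,q,q^0)\,dq\,dx=0.
\end{equation}
Then \eqref{AW}, with the fields \eqref{LL}, has exactly one solution with $f\in C([0,\infty);H^N)$. It belongs to $X_N$, and there are $C,C'>0$ such that for all $t\ge0$:
\begin{enumerate}
\item $F(t)\ge0$;
\item $\displaystyle E(f)(t)+\int_0^tE(f)(s)\,ds\le C\|f_0\|_{H^N}^2$;
\item $E(f)(t)\le Ce^{-C't}\|f_0\|_{H^N}^2$.
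\end{enumerate}
\end{theorem}

The statement in \cite[Theorem 1.1]{HY} has $N\ge4$, and has $E(f_0)$ in place of $\|f_0\|^2_{H^N}$. Since $\|f_0\|^2_{H^N}\le E(f_0)$, Theorem \ref{main} contains that statement for the model satisfying \eqref{cancel}. If \eqref{explicit} is taken literally, then the statement is false, and the next theorem says exactly what remains true. (Our references to \cite{HY} are to its arXiv version.)

\begin{theorem}\label{second}
Let $f_0$ be as in Theorem \ref{main}, and define the fields by \eqref{explicit}. Then all conclusions of Theorem \ref{main} hold with $E(f-f_\infty)$ in place of $E(f)$, where $J^0+f_\infty\sqrt{J^0}$ is a global Maxwellian and $\|f_\infty\|_{H^N}\le C\|f_0\|^2_{H^N}$. Moreover,
\[
f_\infty=0\quad\Longleftrightarrow\quad\text{\eqref{cancel} holds for all }(t,x)\quad\Longleftrightarrow\quad\mathbf q^\mu=0\text{ for all }(t,x).
\]
There are arbitrarily small smooth data with $f_\infty\ne0$, and for them {\rm(2)} and {\rm(3)} fail for $E(f)$.
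\end{theorem}

For the relativistic relaxation model of Marle, the linearized problem was analysed in \cite{BCNS}, stability near equilibrium was proved in \cite{BNU}, and weak solutions were constructed in \cite{CJS}. For the Anderson--Witting model, the closest work is \cite{HY}. Stationary solutions are studied in \cite{HY2}, and the unique solvability of \eqref{LL} for nonnegative $F$ is in \cite[Theorem 2.1]{KT}. Near-equilibrium results for polyatomic models appear in \cite{HRY,H}. The proof in \cite{HY} follows the energy method of Guo \cite{Guo}. It uses inequalities for Bessel functions, an explicit expansion of the nonlinearity with estimates for each macroscopic field, a macro-micro system, and a hierarchy of energy estimates.

We replace these steps by two observations. First, in exponential coordinates for the Maxwellians, the Jacobian of \eqref{cancel} is the identity matrix. The implicit function theorem then gives the linearization at once, and shows that the nonlinearity is a power series in fourteen moments, whose coefficients we never compute. Second, by the Riemann--Lebesgue lemma, free transport moves a definite fraction of any macroscopic state of mean zero out of the macroscopic subspace in a fixed time. Comparing the solution at two times then gives linear decay.

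The general scheme is not new. Combining a linear semigroup estimate with Duhamel's formula goes back to Ukai \cite{U}; see \cite{GS} for the relativistic Boltzmann equation and \cite{AAC} for decay estimates for the classical BGK model. Obtaining decay by comparison with the undamped flow is an idea of Haraux \cite{Har}, used for kinetic equations in \cite{T,HL,DHHM}. Our two-time argument is a variant of it, adapted to a projection of finite rank. The recovery of momentum derivatives is a simple case of the factorization method \cite{GMM}. Exponential coordinates are standard in moment closures \cite{Lev}, and a power series expansion is used for a BGK model with one conservation law in \cite{K}. The proof of Theorem \ref{second} follows the usual treatment of a normally stable manifold of equilibria \cite{PSZ}. None of these results is used as a black box.

Section 2 contains two elementary lemmas. Section 3 derives the linearized equation and proves its decay, and Section 4 estimates the nonlinear term. Theorem \ref{main} is proved in Section 5. Section \ref{sec:explicit}, which is not needed for it, proves Theorem \ref{second}.

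\section{Preliminaries}
We need one fact about Maxwellians and one about products.

\begin{lemma}\label{moments}
We have $\widetilde e\,'<0$. If $U^\mu$ is a future-directed unit vector, then the moments of $nM(\beta)^{-1}e^{-\beta U^\mu q_\mu}$ are
\[
N^\mu=nU^\mu,\qquad T^{\mu\nu}=\big(n\widetilde e(\beta)+p\big)U^\mu U^\nu-p\,\eta^{\mu\nu}\qquad\text{for some }p>0.
\]
\end{lemma}
\begin{proof}
The number $-\widetilde e\,'=M''/M-(M'/M)^2$ is the variance of $q^0$ for the probability measure $M^{-1}e^{-\beta q^0}dq$, so it is positive. Since $dq/q^0$ is Lorentz invariant, we may take $U^\mu=(1,0,0,0)$. Then isotropy gives $N^\mu=(n,0,0,0)$ and $T^{\mu\nu}=\mathrm{diag}(n\widetilde e(\beta),p,p,p)$.
\end{proof}

\begin{lemma}\label{product}
Let $a,f\in X_j$, where $a$ depends only on $(t,x)$, and $f$ depends on $(t,x,q)$ or only on $(t,x)$. Then $af\in X_j$ and $[af]_j\le C[a]_j[f]_j$.
\end{lemma}
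\begin{proof}
The embeddings $H^2(\T^3)\subset L^\infty$ and $H^1(\T^3)\subset L^4$ give
\[
\|bc\|_{L^2(\T^3)}\le C\|b\|_{H^s(\T^3)}\|c\|_{H^{s'}(\T^3)}\qquad\text{for integers }s,s'\ge0\text{ with }s+s'\ge2.
\]
Each term in Leibniz' formula is a derivative of $a$ of order $k$ times a derivative of $f$ of order $k'$, with $k+k'\le N$ and at most $j$ time derivatives. Apply the inequality for fixed $q$ with $s=N-k$ and $s'=N-k'$, then square and integrate in $q$. Continuity in $t$ follows from the same bilinear bound.
\end{proof}

\section{Linearization}
Let $\psi=(\psi_1,\dots,\psi_5)$ be a basis of $\mathrm{span}\{1,q^0,q^1,q^2,q^3\}$ that is orthonormal in $L^2(J^0dq)$, and define
\[
\varphi=\psi\sqrt{J^0},\qquad Pf=\langle f,\varphi\rangle_q\cdot\varphi,\qquad L=P-I,\qquad\Pi f=\int_{\T^3}Pf\,dx.
\]
Both $P$ and $\Pi$ are orthogonal projections in $L^2(\T^3\times\R^3)$, and \eqref{zero} says that $\Pi f_0=0$. Let $m=m(f)\in\R^{14}$ be the list of the moments $N^\mu$ and $T^{\mu\nu}$ $(\mu\le\nu)$ of $f\sqrt{J^0}$. Each entry is the inner product of $f$ with a fixed element of $L^2(\R^3)$. The vector $\langle f,\varphi\rangle_q$ is a linear function of $m$, which we call $\ell(m)$.

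\subsection{Determination of the macroscopic fields}
For small $z\in\R^5$ put $J_z=J^0e^{z\cdot\psi}$. Then $J_z=\exp(a-b^\mu q_\mu)$, where $(a,b^\mu)$ is affine in $z$ and $b^\mu$ is near $(\beta_0,0,0,0)$. Hence $J_z$ is the Maxwellian with parameters
\[
\beta_z=(b^\mu b_\mu)^{1/2},\qquad U_z^\mu=b^\mu/\beta_z,\qquad n_z=M(\beta_z)e^a,
\]
and these are analytic in $z$.

\begin{lemma}\label{fields}
For small $m$, the system \eqref{LL} has exactly one solution. It is analytic in $m$, with $U^\mu=(1,0,0,0)$ at $m=0$, and $J(F)=J_{z(m)}$ for an analytic function
\begin{equation}\label{z}
z(m)=\ell(m)+O(|m|^2).
\end{equation}
\end{lemma}
\begin{proof}
With $J(F)=J_z$, condition \eqref{cancel} reads $\Phi=0$, where
\[
\Phi=(U_z)_\mu\int_{\R^3}\big(J_z-J^0-f\sqrt{J^0}\big)\psi\,q^\mu\frac{dq}{q^0}.
\]
This depends on $f$ only through $m$, and is analytic in $(z,m)$ near the origin. Since $U_z^\mu=(1,0,0,0)+O(|z|)$ and $\psi$ is orthonormal,
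\begin{equation}\label{Phi}
\Phi(z,m)=z-\ell(m)+O(|z|^2+|m|^2).
\end{equation}
The analytic implicit function theorem gives a solution $z(m)$ satisfying \eqref{z}.

For uniqueness, note that the matrix $T^{\mu\nu}$ is positive definite for small $m$, because it is so for $F=J^0$. Suppose it had two distinct future-directed unit eigenvectors $U^\mu,V^\mu$ in the sense of \eqref{LL}. Then $U^\mu V_\mu>1$, so by the symmetry of $T^{\mu\nu}$ they have the same eigenvalue $\epsilon$, and $\epsilon>0$. This gives the contradiction
\[
T^{\mu\nu}(U-V)_\mu(U-V)_\nu=2\epsilon(1-U^\mu V_\mu)<0.
\]
So $U^\mu$ is unique. Then \eqref{LL} determines $n$, and also $\beta$ because $\widetilde e\,'<0$.
\end{proof}

\subsection{The equation for the perturbation}
Define
\[
B(m,q)=1-\frac{U_\mu(m)q^\mu}{q^0},\qquad A(m,q)=\big(1-B(m,q)\big)\big(e^{z(m)\cdot\psi}-1\big)\sqrt{J^0}-\ell(m)\cdot\varphi.
\]
By Lemma \ref{fields}, for each $q$ we have
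\begin{equation}\label{order}
A=O(|m|^2),\qquad B=O(|m|).
\end{equation}
Dividing \eqref{AW} by $\sqrt{J^0}$ gives
\begin{equation}\label{pert}
\partial_tf+\hat q\cdot\nabla_xf=Lf+\Gamma(f),\qquad\Gamma(f)=A(m(f),q)+B(m(f),q)f.
\end{equation}
Property \eqref{cancel} says that $P(Lf+\Gamma(f))=0$. Since $PL=0$, it follows that
\begin{equation}\label{PiGamma}
\Pi\,\Gamma(f)=0.
\end{equation}

\subsection{Decay for the linearized equation}
Let $V(t)g(x,q)=g(x-t\hat q,q)$ be the free transport group. It is unitary on $L^2$. Since $\hat q$ and its derivatives are bounded, it is also strongly continuous on $H^N$, with norm at most $C(1+|t|)^N$. The operator $L$ is bounded on both spaces, so $-\hat q\cdot\nabla_x+L$ generates a strongly continuous semigroup $S(t)$ on both. From $\Pi V(t)=\Pi$ and $\Pi L=0$ we get $\Pi S(t)=\Pi$.

\begin{lemma}\label{mixing}
There is $\tau>0$ such that $\|PV(\tau)Pg\|\le\frac12\|g\|$ whenever $\Pi g=0$.
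\end{lemma}
\begin{proof}
Since $\Pi g=0$, we can write $Pg=\sum_{k\in\mathbb Z^3\setminus\{0\}}e^{2\pi ik\cdot x}c_k\cdot\varphi$ with $c_k\in\mathbb C^5$. The operator $PV(\tau)$ replaces $c_k$ by $\Theta(\tau k)c_k$, where
\[
\Theta(\zeta)=\int_{\R^3}e^{-2\pi i\zeta\cdot\hat q}\,\varphi\otimes\varphi\,dq.
\]
The map $q\mapsto\hat q$ is a diffeomorphism onto the open unit ball, so $\Theta$ is the Fourier transform of an integrable matrix function. By the Riemann--Lebesgue lemma there is $\tau>0$ such that $\Theta(\zeta)$ has operator norm at most $\frac12$ for $|\zeta|\ge\tau$. Now use $|k|\ge1$ and Parseval's identity.
\end{proof}

\begin{proposition}\label{decay}
There is $\lambda>0$ such that $\|S(t)g_0\|_{H^N}\le Ce^{-2\lambda t}\|g_0\|_{H^N}$ whenever $\Pi g_0=0$.
\end{proposition}
\begin{proof}
\noindent$\bullet$ Decay in $L^2$: Let $\Pi g_0=0$ and $\|g_0\|=1$. Put $g(t)=S(t)g_0$ and $D(t)=\|(I-P)g(t)\|$. Multiplying the equation by $g$ (for smooth data, and then using density) gives
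\begin{equation}\label{energy}
\|g(t)\|^2+2\int_0^tD(s)^2\,ds=1.
\end{equation}
By Duhamel's formula,
\[
g(s+\tau)=V(\tau)Pg(s)+V(\tau)(I-P)g(s)-\int_s^{s+\tau}V(s+\tau-\theta)(I-P)g(\theta)\,d\theta.
\]
We apply $P$ and use Lemma \ref{mixing}, with $\|g(s)\|\le1$, to obtain
\[
\|g(s+\tau)\|\le D(s+\tau)+\|Pg(s+\tau)\|\le D(s+\tau)+\frac12+D(s)+\int_s^{s+\tau}D(\theta)\,d\theta.
\]
Put $t_0=\tau+1$ and $y=\|g(t_0)\|$, and integrate over $0\le s\le1$. As $\|g\|$ is nonincreasing, the Cauchy--Schwarz inequality and \eqref{energy} give
\[
y\le\frac12+3\int_0^{t_0}D(s)\,ds\le\frac12+3\sqrt{\frac{t_0(1-y^2)}2}.
\]
So either $y\le\frac34$ or $1-y^2\ge1/(72t_0)$. In both cases $y^2\le1-1/(72t_0)$. Thus $S(t_0)$ is a strict contraction of the invariant subspace $\ker\Pi$. Iterating, we find $\lambda\in(0,\frac14)$ with $\|S(t)g_0\|\le Ce^{-2\lambda t}\|g_0\|$ on $\ker\Pi$.

\smallskip
\noindent$\bullet$ Decay in $H^N$: Derivatives in $x$ commute with $S(t)$ and preserve $\ker\Pi$, while derivatives in $q$ of $Pg$ fall on $\varphi$. Hence
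\[
\|PS(t)g_0\|_{H^N}\le C\sum_{|\alpha|\le N}\|S(t)\partial_x^\alpha g_0\|\le Ce^{-2\lambda t}\|g_0\|_{H^N}.
\]
Insert this in
\[
S(t)g_0=e^{-t}V(t)g_0+\int_0^te^{-(t-s)}V(t-s)PS(s)g_0\,ds.
\]
The norm of $e^{-t}V(t)$ on $H^N$ is at most $Ce^{-3t/4}$, and $2\lambda<\frac12$, so the result follows.
\end{proof}

\section{Estimate of the nonlinear term}
A single estimate serves for existence, uniqueness, decay and time regularity.

\begin{lemma}\label{nonlinear}
There is $r>0$ such that, if $0\le j\le N$ and $f,g\in X_j$ satisfy $[f]_j,[g]_j\le r$, then $\Gamma(f)\in X_j$ and
\[
[\Gamma(f)-\Gamma(g)]_j\le C\big([f]_j+[g]_j\big)[f-g]_j.
\]
\end{lemma}
\begin{proof}
Recall that $z(0)=0$ and $|\psi|\le Cq^0$. Choose $R>0$ so that $z(m)$ and $U^\mu(m)$ are holomorphic near the polydisc $\{\max_i|m_i|\le R\}\subset\mathbb C^{14}$, and $|z(m)\cdot\psi(q)|\le\beta_0q^0/4$ on it. All derivatives of $q^0$, $\psi$ and $\hat q$ of positive order are bounded. Therefore, on the polydisc,
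\[
|\partial_q^\kappa A|\le Ce^{-\beta_0q^0/4},\qquad|\partial_q^\kappa B|\le C\qquad(|\kappa|\le N).
\]
By \eqref{order} and Cauchy's inequalities in $m$,
\[
A=\sum_{|\gamma|\ge2}m^\gamma A_\gamma(q),\qquad B=\sum_{|\gamma|\ge1}m^\gamma B_\gamma(q),\qquad\|A_\gamma\|_{H^N(\R^3)}+\|B_\gamma\|_{W^{N,\infty}(\R^3)}\le CR^{-|\gamma|}.
\]
We have $[m(f)]_j\le C[f]_j$. In particular $\sup_x|m(f)|\le Cr$, so for small $r$ these series represent $\Gamma(f)$ and $\Gamma(g)$.

Put $\rho=[f]_j+[g]_j$. Replace $f$ by $g$ one factor at a time, and use Lemma \ref{product}. For $|\gamma|\ge1$, and with $C_0$ independent of $\gamma$, this gives
\[
[m(f)^\gamma-m(g)^\gamma]_j\le C_0^{|\gamma|}\rho^{|\gamma|-1}[f-g]_j,\qquad[m(f)^\gamma f-m(g)^\gamma g]_j\le C_0^{|\gamma|}\rho^{|\gamma|}[f-g]_j.
\]
Multiply the first difference by $A_\gamma$ and the second by $B_\gamma$, and sum. If $4C_0r\le R$, then $C_0\rho/R\le\frac12$ and
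\[
[\Gamma(f)-\Gamma(g)]_j\le C\bigg(\sum_{|\gamma|\ge2}\Big(\frac{C_0}R\Big)^{|\gamma|}\rho^{|\gamma|-1}+\sum_{|\gamma|\ge1}\Big(\frac{C_0\rho}R\Big)^{|\gamma|}\bigg)[f-g]_j\le C\rho\,[f-g]_j.
\]
Taking $g=0$ shows that the series for $\Gamma(f)$ converges in $[\,\cdot\,]_j$ uniformly in $t$, so $\Gamma(f)\in X_j$.
\end{proof}

\section{Proof of the main result}
\subsection{Local existence, uniqueness and positivity}\label{sec:local}
We decrease $r$ so that $|B(m(f),q)|\le\frac12$ whenever $\|f\|_{H^N}\le r$. For functions with $\|f(t)\|_{H^N}\le r$, the Cauchy problem for \eqref{pert} is equivalent to
\begin{equation}\label{duhamel}
f(t)=S(t)f_0+\int_0^tS(t-s)\Gamma(f(s))\,ds.
\end{equation}
In particular, every such solution is continuous in $H^N$. By Lemma \ref{nonlinear} with $j=0$, the map $\Gamma$ is Lipschitz on the ball of radius $r$ in $H^N$. So for $\|f_0\|_{H^N}<r$, Picard iteration gives a solution of \eqref{duhamel}, which is unique and can be continued until its norm reaches $r$ (see \cite[Section 6.1]{Pazy}).

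The collision frequency $\omega=1-B$ lies in $[\frac12,\frac32]$, and $J(F)>0$. Integrating \eqref{AW} along the line $s\mapsto(s,x+s\hat q,q)$ gives, for almost every $(x,q)$,
\[
F(t,x+t\hat q,q)=e^{-\int_0^t\omega}F_0(x,q)+\int_0^te^{-\int_s^t\omega}\,\omega J(F)\,ds.
\]
Hence $F_0\ge0$ implies $F\ge0$.

\subsection{Time derivatives}
These are read off from the equation. For Theorem \ref{main} we need only the case $\bar f=0$ of the following lemma.

\begin{lemma}\label{time}
There is $\delta_0\in(0,r)$ such that, if $f$ and $\bar f$ solve \eqref{pert}, $\bar f$ is independent of $t$, and both have $H^N$ norm at most $\delta_0$, then $f\in X_N$ and $E(f-\bar f)(t)\le C\|f(t)-\bar f\|^2_{H^N}$.
\end{lemma}
\begin{proof}
Put $g=f-\bar f$. We show by induction on $j$ that $g\in X_j$ and $[g]_j\le C_j\|g\|_{H^N}$, with $C_j$ independent of $\delta_0$. This is clear for $j=0$. If it holds for some $j<N$, then $[f]_j\le(2C_j+1)\delta_0\le r$ for small $\delta_0$, so Lemma \ref{nonlinear} applies to
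\[
\partial_tg=(L-\hat q\cdot\nabla_x)g+\Gamma(f)-\Gamma(\bar f).
\]
The $j$-th time derivative of the right side is therefore continuous in $H^{N-j-1}$, with norm at most $C[g]_j$. This is the claim for $j+1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $0<\delta\le\delta_0$. By \eqref{zero} and \eqref{PiGamma}, Proposition \ref{decay} applies to both terms in \eqref{duhamel}. As long as $\|f\|_{H^N}\le\delta$, Lemma \ref{nonlinear} gives $\|\Gamma(f)\|_{H^N}\le C\delta\|f\|_{H^N}$, and so
\[
e^{2\lambda t}\|f(t)\|_{H^N}\le C_*\|f_0\|_{H^N}+C_*\delta\int_0^te^{2\lambda s}\|f(s)\|_{H^N}\,ds,
\]
with $C_*\ge1$ independent of $\delta$. Fix $\delta$ with $C_*\delta\le\lambda$. Gronwall's inequality yields
\[
\|f(t)\|_{H^N}\le C_*e^{-\lambda t}\|f_0\|_{H^N}.
\]
If $C_*\|f_0\|_{H^N}<\delta$, then the norm never reaches $\delta$, and the solution is global. Lemma \ref{time} gives (3) with $C'=2\lambda$, and (2) follows by integration. Assertion (1) was proved in Section \ref{sec:local}.

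Any other solution in $C([0,\infty);H^N)$ agrees with $f$ until its norm reaches $r>\delta$, and hence for all time. A solution that is only assumed to satisfy (2) stays in the ball of radius $r$, so it also equals $f$. \qed

\section{The explicit formulas for the fields}\label{sec:explicit}
From now on the fields are defined by \eqref{explicit}.

\subsection{Linearization and production of mass}
\begin{lemma}\label{defect}
For small $m$, the fields \eqref{explicit} are analytic in $m$, with $U^\mu=(1,0,0,0)$ at $m=0$, and $J(F)=J_{z(m)}$ for an analytic function $z(m)$ satisfying \eqref{z}. If $\mathbf q^\mu=0$, they satisfy \eqref{LL} and \eqref{cancel}. If $\mathbf q^\mu\ne0$, then
\begin{equation}\label{mass}
U_\mu\int_{\R^3}\big(J(F)-F\big)q^\mu\frac{dq}{q^0}>0.
\end{equation}
\end{lemma}
\begin{proof}
Since $\widetilde e\,'<0$, the fields are analytic in $m$, and by Lemma \ref{moments} they take their equilibrium values at $m=0$. Hence $J(F)=J_{z(m)}$ with $z$ analytic and $z(0)=0$. Put $w^\mu=\mathbf q^\mu/(ne+p)$. Then $w^\mu u_\mu=0$ and $w^\mu=O(|m|)$, while Lemma \ref{moments} gives $T^{\mu\nu}=(ne+p)u^\mu u^\nu-p\,\eta^{\mu\nu}+O(|m|)$. Therefore
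\begin{gather*}
\sigma^2:=U^\mu U_\mu=1+w^\mu w_\mu,\qquad N^\mu U_\mu=n,\\
T^{\mu\nu}U_\nu=ne\,u^\mu+(ne+p)w^\mu+T^{\mu\nu}w_\nu=n\widetilde e(\beta)U^\mu+O(|m||w|).
\end{gather*}
If $\mathbf q^\mu=0$, then $\sigma=1$ and this is \eqref{LL}. In general, $J(F)$ is the Maxwellian with parameters
\[
n_z=\frac{nM(\sigma\beta)}{M(\beta)},\qquad\beta_z=\sigma\beta,\qquad U_z^\mu=\frac{U^\mu}\sigma,\qquad\text{where }\sigma=1+O(|m|^2).
\]
These satisfy \eqref{LL} up to $O(|m|^2)$. That is, $\Phi(z(m),m)=O(|m|^2)$, and \eqref{Phi} gives \eqref{z}.

By Lemma \ref{moments}, the left side of \eqref{mass} equals
\[
n_z\sigma-n=n\Big(\frac{\sigma\beta M(\sigma\beta)}{\beta M(\beta)}-1\Big).
\]
If $\mathbf q^\mu\ne0$, then $w^\mu$ is spacelike, being orthogonal to $u^\mu$, and so $\sigma<1$. The substitution $v=\beta q$ gives $\beta M(\beta)=\beta^{-2}\int_{\R^3}e^{-\sqrt{\beta^2+|v|^2}}\,dv$, which is strictly decreasing in $\beta$. This proves \eqref{mass}.
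\end{proof}

Consequently \eqref{order}, \eqref{pert}, Lemma \ref{nonlinear}, Section \ref{sec:local} and Lemma \ref{time} remain valid with the same proofs. Only \eqref{PiGamma} is lost.

\subsection{Proof of Theorem \ref{second}}
\noindent$\bullet$ Stationary solutions: The map $z\mapsto(J_z-J^0)/\sqrt{J^0}\in H^N$ is smooth near $0$, with derivative $z\mapsto z\cdot\varphi$ at $0$. By the inverse function theorem, these perturbations can be reparametrized smoothly as $G(\xi)$, for small $\xi$ in the five-dimensional range of $\Pi$, so that $\Pi G(\xi)=\xi$ and $G(0)=0$. By Lemma \ref{moments}, the formulas \eqref{explicit} give $J(J_z)=J_z$. Hence
\[
LG(\xi)+\Gamma(G(\xi))=0,\qquad\Pi\,\Gamma(G(\xi))=0.
\]

\noindent$\bullet$ Existence and convergence: Let $f$ be the local solution, and consider the times up to which $\|f\|_{H^N}\le\delta$, with $\delta$ small. Put $\xi(t)=\Pi f(t)$ and $g=f-G(\xi)$. Then $\xi(0)=0$, $g(0)=f_0$ and
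\[
\dot\xi=\Pi\big(\Gamma(f)-\Gamma(G(\xi))\big),\qquad\partial_tg+\hat q\cdot\nabla_xg=Lg+h,\qquad h=\Gamma(f)-\Gamma(G(\xi))-G'(\xi)\dot\xi.
\]
Since $\Pi G'(\xi)\dot\xi=\dot\xi$, we have $\Pi h=0$. Lemma \ref{nonlinear} gives
\begin{equation}\label{drift}
\|\dot\xi\|_{H^N}+\|h\|_{H^N}\le C\|f\|_{H^N}\|g\|_{H^N}\le C\delta\|g\|_{H^N}.
\end{equation}
The Gronwall argument of Section 5.3 now applies to $g$, and yields $\|g(t)\|_{H^N}\le Ce^{-\lambda t}\|f_0\|_{H^N}$. Integrating \eqref{drift}, we get $\|\xi\|_{H^N}\le C\|f_0\|_{H^N}$, and hence $\|f\|_{H^N}\le C\|f_0\|_{H^N}$. For small data this is less than $\delta$, so $f$ is global. It is unique, and $F\ge0$, as before.

Now \eqref{drift} gives $\|\dot\xi\|_{H^N}\le Ce^{-\lambda t}\|f_0\|^2_{H^N}$. Thus $\xi(t)$ has a limit $\xi_\infty$, and $f_\infty=G(\xi_\infty)$ satisfies
\[
\|f_\infty\|_{H^N}\le C\|f_0\|_{H^N}^2,\qquad\|f(t)-f_\infty\|_{H^N}\le Ce^{-\lambda t}\|f_0\|_{H^N}.
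\]
Lemma \ref{time} with $\bar f=f_\infty$ gives (2) and (3) for $E(f-f_\infty)$.

\smallskip
\noindent$\bullet$ Identification of the limit: By Lemma \ref{defect}, \eqref{cancel} holds exactly where $\mathbf q^\mu=0$. If it holds everywhere, then $\dot\xi=0$ and $f_\infty=0$. Otherwise, since the fields are continuous in $(t,x)$, \eqref{zero} and \eqref{mass} give
\[
\int_{\R^3}f_\infty\sqrt{J^0}\,dq=\int_0^\infty\!\!\int_{\T^3}U_\mu\int_{\R^3}\big(J(F)-F\big)q^\mu\frac{dq}{q^0}\,dx\,dt>0.
\]
In that case $E(f)(t)$ tends to $\|f_\infty\|_{H^N}^2>0$, so (2) and (3) fail for $E(f)$.

\smallskip
\noindent$\bullet$ An example: The functions $\psi_1,\dots,\psi_5,\hat q^1$ are linearly independent. So there is $\chi\in C_c^\infty(\R^3)$ with
\[
\int_{\R^3}\chi\,\psi J^0\,dq=0,\qquad\int_{\R^3}\chi\,\hat q^1J^0\,dq=1.
\]
For small $\varepsilon>0$, the datum $F_0=(1+\varepsilon\chi)J^0$ is positive and satisfies \eqref{zero}, and $E(f)(0)\le C\varepsilon^2\|\chi\sqrt{J^0}\|_{H^N}^2$ by Lemma \ref{time}. It has $T^{0i}=0$ for $i=1,2,3$, so $(1,0,0,0)$ is an eigenvector of $T^{\mu\nu}$, whereas $u^1=\varepsilon/n\ne0$. If $\mathbf q^\mu$ were zero, $u^\mu$ would be a second future-directed unit eigenvector, which the proof of Lemma \ref{fields} excludes. Hence $\mathbf q^\mu\ne0$ at $t=0$, and $f_\infty\ne0$. \qed

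\end{document}
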